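# Hyperbolic Random Graphs: Tight Asymptotics for Cliques and Colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the clique number, chromatic number and degeneracy of threshold hyperbolic random graphs up to a factor $1+o(1)$. The largest clique is asymptotically no larger than the core. The chromatic number exceeds the core size by a factor $c_\alpha$, which depends only on the power-law exponent and satisfies $1.004<c_\alpha\le\pi/3\approx1.047$. The bound $\pi/3$ is the best possible over all exponents. The degeneracy is larger by a further constant factor.

These results answer two questions of Baguley, Maus, Ruff and Skretas. They also refute one conjecture of Lakis, Lengler and Pittet and confirm another. Finally, we give a deterministic linear-time colouring algorithm with approximation ratio $1+o(1)$ that uses neither the coordinates nor the model parameters. The best previous ratio was between $2/\sqrt3$ and $4/3$.

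## 1 Introduction

Hyperbolic random graphs (HRGs), due to Krioukov et al. [7], model networks that have both a power-law degree sequence and high clustering [6]. Vertices are random points of a hyperbolic disk of radius $R$, and two of them are adjacent when their distance is at most $R$. A parameter $\alpha\in(1/2,1)$ sets the power-law exponent to $2\alpha+1$.

The vertices within distance $R/2$ of the centre form a clique, called the *core*. Its size $\sigma(G)$, the clique number $\omega(G)$, the chromatic number $\chi(G)$ and the degeneracy $\kappa(G)$ satisfy
$$\sigma(G)\le\omega(G)\le\chi(G)\le\kappa(G)+1 .$$
Bläsius, Friedrich and Krohmer [3] showed that $\omega(G)$ has order $n^{1-\alpha}$. Baguley, Maus, Ruff and Skretas [2] proved $\omega(G)\le((4/3)^{\alpha/2}+o(1))\sigma(G)$ and asked for the asymptotics of $\omega(G)/\sigma(G)$. Our first result answers this.

**Theorem** (Simplified version of Theorem 4). *A threshold HRG satisfies $\omega(G)=(1+o(1))\sigma(G)$ w.e.h.p.*

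Here w.e.h.p. (with extremely high probability) means with probability $1-n^{-\omega(1)}$.

For colouring, the main result of [2] is $\chi(G)\le\kappa(G)+1\le((4/3)^\alpha+o(1))\sigma(G)$. That paper also separates $\omega(G)$ from $\kappa(G)$ by a constant factor, and asks from which of the two the chromatic number is bounded away. Lakis, Lengler and Pittet [8] recently conjectured that $\chi(G)=(1+o(1))\omega(G)$, and that there is a constant-factor gap between $\chi(G)$ and $\kappa(G)$. We show that the chromatic number is bounded away from both parameters, so the first conjecture is false and the second is true.

**Theorem** (Simplified version of Theorems 3 and 6). *There are constants $1<c_\alpha\le\pi/3<k_\alpha$ such that w.e.h.p. $\chi(G)=(c_\alpha+o(1))\sigma(G)$ and $\kappa(G)=(k_\alpha+o(1))\sigma(G)$. Moreover, $c_\alpha\to\pi/3$ and $k_\alpha\to4/\pi$ as $\alpha\to1$.*

A maximum clique of an HRG can be found in expected polynomial time [3, 12]. For efficient colouring, the best ratio we know of is the $(4/3)^\alpha+o(1)$ of [2], and [8] reaches the ratio $4/3$ with a distributed algorithm. Both guarantees rest on the degeneracy. Maus and Ruff [10] use $(1+o(1))\chi(G)$ colours in the LOCAL model, but that model allows unlimited local computation. We obtain this number of colours in linear time.

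**Theorem** (Simplified version of Theorem 12). *There is a deterministic linear-time algorithm that is given only the graph and w.e.h.p. colours a threshold HRG with $(1+o(1))\chi(G)$ colours.*

**Outline.** Table 1 compares our results with [2], and Section 1.1 discusses the proofs. Section 2 sets up the model. Sections 3, 4 and 5 treat the degeneracy, the clique number and the chromatic number. Technical lemmas are proved in the appendix.

| | Baguley et al. [2] | This paper |
|---|---|---|
| $\omega/\sigma$ | between $1$ and $(4/3)^{\alpha/2}$ | $1$ |
| $\chi/\sigma$ | between $1$ and $(4/3)^{\alpha}$ | $c_\alpha\in\left[\frac{1+(5/4)^\alpha+(4/5)^\alpha}{3},\frac\pi3\right]$ |
| $\kappa/\sigma$ | above $1$, at most $(4/3)^\alpha$ | $k_\alpha\in[1.064^{2\alpha},(4/\pi)^\alpha]$, explicit |
| Colouring ratio | $(4/3)^\alpha$ | $1$ |

*Table 1. All entries hold w.e.h.p. and omit $o(1)$ terms.*

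### 1.1 Discussion of Results and Techniques

**Vertices as vectors.** Only vertices of radius at most $R/2+O(1)$ affect the leading constants. We encode them as plane vectors, so that adjacency asymptotically means $|\det(z,z')|\le1$. This is the classical correspondence between vectors and horocycles [13, 16].

**Degeneracy and clique number (Theorems 3 and 4).** It was shown in [2] that the largest inner-degree governs the degeneracy. In vector coordinates an inner-neighbourhood is the intersection of a strip and a disc, whose measure we can compute exactly. A clique spans a symmetric convex set that fits inside a rotated copy of its own polar, so the Blaschke–Santaló inequality bounds its area.

**Chromatic number (Theorem 6).** We describe $c_\alpha$ through weight functions that give every independent set weight at most one. This use of linear programming duality is adapted from the work of McDiarmid and Müller [11] on Euclidean random geometric graphs. A three-step weight function gives $c_\alpha>1$. The primitive vectors of a random lattice, together with monotonicity in $\alpha$, give $c_\alpha\le\pi/3$.

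**Sharpness of $\pi/3$ (Lemmas 10 and 11).** The number $3/\pi$ is Böröczky's density bound for horocycle packings [4], and is also the density of the Ford circles (see [1]). We need a bound for weights of bounded support, where boundary effects are not negligible. We obtain it from a sharp inequality for discs resting on a line. Dumitrescu and Tóth [5] bounded the total perimeter of such discs up to a constant factor, but our application needs the exact constant.

**Algorithm (Theorem 12).** After peeling off low-degree vertices, we group the remaining vertices into a constant number of classes with similar neighbourhoods. We then colour the classes by solving a linear program of constant size.

## 2 Preliminaries

**Threshold hyperbolic random graphs.** Fix $\alpha\in(1/2,1)$ and let $R=2\log n+C$ with $C$ bounded. The graph $G=(V,E)\sim\mathcal G(n,\alpha,C)$ has $n$ independent vertices. Each has a uniform angle $\varphi\in[0,2\pi)$ and an independent radius $r\in[0,R]$ with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Points with radii $r,s$ and angular distance $\Delta\in[0,\pi]$ have hyperbolic distance $d$ given by
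$$\cosh d=\cosh(r+s)\sin^2(\Delta/2)+\cosh(r-s)\cos^2(\Delta/2),\tag{1}$$
and they are adjacent if $d\le R$.

We write $\mathcal N(u)$ for the neighbourhood of $u$. Following [2], the *inner-degree* of $u$ counts its neighbours of radius at most that of $u$. The degeneracy is the largest minimum degree of a subgraph. It is at most the largest inner-degree, since every subgraph has an outermost vertex.

Put $N=ne^{-\alpha R/2}=\Theta(n^{1-\alpha})$. The statement "$X=(c+o(1))N$ w.e.h.p." means that for every fixed $\varepsilon>0$ we have $|X-cN|\le\varepsilon N$ w.e.h.p.

**Vector coordinates.** Let $\Omega$ be the plane $\mathbb R^2$ with $z$ and $-z$ identified, and with distance $\min\{|z-z'|,|z+z'|\}$. We treat subsets of $\Omega$ as origin-symmetric subsets of the plane. To a vertex $u=(r,\varphi)$ we assign
$$z_u=\pm e^{r/2-R/4}\,(\cos(\varphi/2),\sin(\varphi/2))\in\Omega .$$
Define
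$$\lambda(z,z')=|\det(z,z')|,\qquad S(z)=\{p:\lambda(z,p)\le1\},\qquad B_\rho=\{z:|z|\le\rho\}.$$
Thus $S(z)$ is a strip of half-width $1/|z|$ parallel to $z$. We write $V\cap A$ for $\{u\in V:z_u\in A\}$ and set $V_\rho=V\cap B_\rho$. The core is $V_1$.

For $\alpha\in[1/2,1]$, let $\nu=\nu_\alpha$ be the measure with density $\frac\alpha\pi|z|^{2\alpha-2}$ on the plane. Then $\nu(B_\rho)=\rho^{2\alpha}$, and $\nu(tA)=t^{2\alpha}\nu(A)$ for $t>0$. The density is non-increasing in $|z|$, so centred discs have the largest measure among sets of a given area:
$$\nu(A)\le(\operatorname{area}(A)/\pi)^\alpha.\tag{2}$$

The next two lemmas are proved in Appendix A.1.

**Lemma 1** (Passing to the limit). *Fix $\rho\ge1$ and $\varepsilon\in(0,1/2)$.*

- *(a) For large $n$, distinct $u,v\in V_\rho$ are adjacent if $\lambda(z_u,z_v)\le1-\varepsilon$, and non-adjacent if $\lambda(z_u,z_v)\ge1+\varepsilon$.*
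- *(b) For every fixed Borel function $f:\Omega\to[0,1]$ of bounded support, w.e.h.p. $\sum_{v\in V}f(z_v)=(\int f\,d\nu+o(1))N$. In particular, $\sigma(G)=(1+o(1))N$.*
- *(c) W.e.h.p. $|V\cap A|=(\nu(A)+o(1))N$, uniformly over all symmetric convex sets $A\subseteq B_\rho$.*
- *(d) W.e.h.p., uniformly over $u\in V_\rho$, the sets $\mathcal N(u)\cap V_\rho$ and $V_\rho\cap S(z_u)$ differ in $o(N)$ vertices.*

**Lemma 2** (Outer vertices). *There is a constant $b=b(\alpha)$ such that for every fixed $\rho\ge1$, w.e.h.p. all vertices outside $V_\rho$ have inner-degree at most $b\rho^{-2(1-\alpha)}N$.*

## 3 Degeneracy of Hyperbolic Random Graphs

For $|z|=\rho$, integrating in polar coordinates gives
$$g_\alpha(\rho):=\nu_\alpha(S(z)\cap B_\rho)=\frac2\pi\int_0^{\pi/2}\min\Big\{\rho,\frac1{\rho\sin\psi}\Big\}^{2\alpha}d\psi .$$
Let $k_\alpha=\sup_{\rho>0}g_\alpha(\rho)$, and note that $k_\alpha\ge g_\alpha(1)=1$. The first half of the following proof is the inner-degree argument of [2], written in vector coordinates.

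**Theorem 3** (Degeneracy). *Let $G\sim\mathcal G(n,\alpha,C)$. Then w.e.h.p. $\kappa(G)=(k_\alpha+o(1))\sigma(G)$. Moreover, $1.064^{2\alpha}\le k_\alpha\le(4/\pi)^\alpha$, and $k_\alpha\to4/\pi$ as $\alpha\to1$.*

*Proof.* Choose $\rho\ge1$ with $b\rho^{-2(1-\alpha)}\le1$. By Lemma 2, vertices outside $V_\rho$ have inner-degree at most $N$. By Lemma 1(c,d), each $u\in V_\rho$ has inner-degree $(g_\alpha(|z_u|)+o(1))N$. Hence $\kappa(G)\le(k_\alpha+o(1))N$.

Conversely, fix any $\rho>0$. The measure $\nu(S(z)\cap B_\rho)$ is non-increasing in $|z|$, so Lemma 1(c,d) shows that w.e.h.p.
$$G[V_\rho]\text{ has minimum degree at least }(g_\alpha(\rho)-o(1))N.\tag{3}$$
Choosing $\rho$ with $g_\alpha(\rho)$ arbitrarily close to $k_\alpha$ gives the matching lower bound.

Jensen's inequality gives $g_{1/2}(\rho)^{2\alpha}\le g_\alpha(\rho)\le g_1(\rho)^\alpha$. For the lower bound on $k_\alpha$ we evaluate
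$$g_{1/2}(\sqrt2)=\frac{\sqrt2}3+\frac{\sqrt2}\pi\log(2+\sqrt3)>1.064 .$$
Next, $\pi g_1(\rho)$ is the area of the intersection of $B_\rho$ with a centred strip of width $2/\rho$. This area is at most $4$, which gives the upper bound, and it tends to $4$ as $\rho\to\infty$. The limit of $k_\alpha$ follows because $g_\alpha(\rho)$ is continuous in $\alpha$. ∎

## 4 Clique Number of Hyperbolic Random Graphs

We use the Blaschke–Santaló inequality [14]. It states that an origin-symmetric convex body $A\subset\mathbb R^2$ and its polar $A^\circ=\{q:\langle p,q\rangle\le1\text{ for all }p\in A\}$ satisfy $\operatorname{area}(A)\operatorname{area}(A^\circ)\le\pi^2$.

**Theorem 4** (Clique number). *Let $G\sim\mathcal G(n,\alpha,C)$. Then w.e.h.p. $\omega(G)=(1+o(1))\sigma(G)$.*

*Proof.* Only the upper bound needs proof. Fix $\varepsilon\in(0,1/2)$ and $\rho\ge1$ with $b\rho^{-2(1-\alpha)}\le1/2$, and let $K$ be a clique. If $K\not\subseteq V_\rho$, then Lemma 2 applied to the outermost vertex of $K$ gives $|K|\le N/2+1$.

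Otherwise, let $A\subseteq B_\rho$ be the convex hull of the vectors $\pm z_u$ with $u\in K$. By Lemma 1(a) and bilinearity, $|\det(p,q)|\le1+\varepsilon$ for all $p,q\in A$. Let $J$ be the rotation by $\pi/2$. Since $\det(p,q)=\langle Jp,q\rangle$, we have $JA\subseteq(1+\varepsilon)A^\circ$. If $A$ has positive area, it follows that
$$\operatorname{area}(A)^2\le(1+\varepsilon)^2\operatorname{area}(A)\operatorname{area}(A^\circ)\le(1+\varepsilon)^2\pi^2 .$$
In all cases, (2) gives $\nu(A)\le1+\varepsilon$. By Lemma 1(c), $|K|\le|V\cap A|\le(1+\varepsilon+o(1))N$, simultaneously for all such cliques $K$. ∎

## 5 Chromatic Number of Hyperbolic Random Graphs

**Definition 5.** A *packing* is a finite set $I\subset\Omega$ with $\lambda(z,z')\ge1$ for all distinct $z,z'\in I$. A *weighting* is a Borel function $f:\Omega\to[0,1]$ of bounded support such that $\sum_{z\in I}f(z)\le1$ for every packing $I$. For $\alpha\in[1/2,1]$ we set
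$$c_\alpha=\sup\Big\{\int f\,d\nu_\alpha: f\text{ is a weighting}\Big\}.$$

**Theorem 6** (Chromatic number). *Let $G\sim\mathcal G(n,\alpha,C)$. Then w.e.h.p. $\chi(G)=(c_\alpha+o(1))\sigma(G)$. The constant $c_\alpha$ is non-decreasing in $\alpha$, tends to $\pi/3$ as $\alpha\to1$, and satisfies*
$$\frac{1+(5/4)^\alpha+(4/5)^\alpha}3\le c_\alpha\le\frac\pi3 .$$

The lower bound on $\chi(G)$ is Lemma 7, and the upper bound is part of Theorem 12. Lemmas 8, 9 and 11 establish the properties of $c_\alpha$.

### 5.1 The Gap between Chromatic Number and Clique Number

**Lemma 7.** *For every weighting $f$, w.e.h.p. $\chi(G)\ge(\int f\,d\nu-o(1))N$.*

*Proof.* Fix $\varepsilon\in(0,1/2)$ and $\rho\ge1$ such that $f$ vanishes outside $B_\rho$. Give each vertex $v$ the weight $f(z_v/\sqrt{1-\varepsilon})$, which is zero outside $V_\rho$. By Lemma 1(a), for any independent set in $V_\rho$ the points $z_v/\sqrt{1-\varepsilon}$ are distinct and form a packing. So each colour class has weight at most $1$. By Lemma 1(b), the total weight is $((1-\varepsilon)^\alpha\int f\,d\nu+o(1))N$. As $\varepsilon$ is arbitrary, the claim follows. ∎

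**Lemma 8.** *We have $c_\alpha\ge\frac13\big(1+(5/4)^\alpha+(4/5)^\alpha\big)>1.004$.*

*Proof.* Let
$$f(z)=\tfrac13\big(\mathbf 1\{|z|^2<4/5\}+\mathbf 1\{|z|^2<1\}+\mathbf 1\{|z|^2<5/4\}\big).$$
Its integral is the stated expression, which increases with $\alpha$ and exceeds $1.004$ at $\alpha=1/2$. It remains to show that $f$ is a weighting. Consider a packing $z_1,z_2,\dots$ in $\{|z|^2<5/4\}$, where $z_1$ has the smallest norm. Note that $|z_i||z_j|\ge\lambda(z_i,z_j)\ge1$ for $i\neq j$.

**Case 1** [$|z_1|^2<4/5$]. There is no second point, so the weight is $1$.

**Case 2** [$4/5\le|z_1|^2<1$]. Every other point has norm greater than $1$ and so has weight $1/3$. Suppose there are two such points $z_2,z_3$. The lines through $z_1,z_2,z_3$ divide a half-turn into angles $\psi_{12},\psi_{13},\psi_{23}$, with $\sin\psi_{ij}\ge1/(|z_i||z_j|)$. Hence
$$\pi=\psi_{12}+\psi_{13}+\psi_{23}>2\arcsin(2/\sqrt5)+\arcsin(4/5)=\pi,$$
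a contradiction. So the weight is at most $2/3+1/3$.

**Case 3** [$|z_1|\ge1$]. Every point has weight $1/3$. Among any four points, two span lines at an angle of at most $\pi/4$, and this pair has $\lambda<\frac5{4\sqrt2}<1$. So there are at most three points. ∎

### 5.2 Upper Bound on the Chromatic Constant

We use Siegel's mean value theorem for primitive vectors [15]. It states that if $\Lambda$ is a Haar-random lattice of covolume $1$ in $\mathbb R^2$ and $f\ge0$ is Borel, then
$$\mathbb E\sum_{z\in\Lambda\text{ primitive}}f(z)=\frac6{\pi^2}\int_{\mathbb R^2}f(z)\,dz .$$

**Lemma 9.** *If $1/2\le\alpha\le\alpha'\le1$, then $c_\alpha\le c_{\alpha'}\le\pi/3$.*

*Proof.* Let $\beta=\alpha'/\alpha\ge1$ and $\Phi(z)=|z|^{\beta-1}z$. This map preserves directions and sends $B_\rho$ onto $B_{\rho^\beta}$, so it pushes $\nu_{\alpha'}$ forward to $\nu_\alpha$. If $\lambda(z,z')\ge1$, then $|z||z'|\ge1$, and therefore
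$$\lambda(\Phi(z),\Phi(z'))=(|z||z'|)^{\beta-1}\lambda(z,z')\ge1 .$$
Thus $\Phi$ maps packings to packings. For every weighting $f$, the function $f\circ\Phi$ is then a weighting with $\int f\circ\Phi\,d\nu_{\alpha'}=\int f\,d\nu_\alpha$. This proves monotonicity.

Two primitive vectors $z\ne\pm z'$ of $\Lambda$ have a non-zero integer determinant. So the pairs $\pm z$ of primitive vectors in any bounded set form a packing. For every weighting $f$ we obtain
$$1\ge\frac12\,\mathbb E\sum_{z\in\Lambda\text{ primitive}}f(z)=\frac3{\pi^2}\int_{\mathbb R^2}f(z)\,dz=\frac3\pi\int f\,d\nu_1 .$$
Hence $c_1\le\pi/3$. ∎

### 5.3 Sharpness of the Upper Bound

Two discs of diameters $w^2$ and $w'^2$, resting on the real line at $x$ and $x'$, have disjoint interiors exactly when $|x-x'|\ge ww'$. The next lemma concerns discs placed in the gap between two touching discs. It is proved in Appendix A.2.

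Put $h(w)=\coth(1/w)$ for $w>0$, and $h(0)=1$.

**Lemma 10** (Discs in a gap). *Let $m\ge1$, and let $x_0,\dots,x_m\in\mathbb R$ and $w_0,\dots,w_m\ge0$ with $w_0,w_m>0$. Suppose that $x_j-x_i\ge w_iw_j$ for all $i<j$, with equality for $(i,j)=(0,m)$. Then*
$$\sum_{i=0}^{m-1}\big(h(w_i)h(w_{i+1})-1\big)\le h(w_0)h(w_m)-1 .$$

Since $h\ge1$, we have $h(w)h(w')-1\ge(h(w)-1)+(h(w')-1)$. If $w_0=w_m=W$, the lemma therefore implies
$$2\sum_{i=1}^{m-1}(h(w_i)-1)\le\frac1{\sinh^2(1/W)}\le W^2.\tag{4}$$

**Lemma 11.** *We have $\lim_{\alpha\to1}c_\alpha=\pi/3$.*

*Proof.* Let $\tau>0$ and $0<\rho<M$, and put $W=(\sqrt\pi+2/\rho)/\tau$. We claim that
$$f(z)=\frac2{W^2}\big(\coth(\tau|z|)-1\big)\,\mathbf 1\{\rho\le|z|\le M\}$$
is a weighting.

Take a packing $z_1,\dots,z_{m-1}$ in the support of $f$, with directions $0\le\psi_1<\dots<\psi_{m-1}<\pi$. For $0<i<m$ set
$$w_i=\frac1{\tau|z_i|}\le\frac1{\tau\rho},\qquad x_i=\frac W{\tau\rho}+\frac{\psi_i}{\tau^2},$$
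and let $w_0=w_m=W$, $x_0=0$ and $x_m=W^2$. For $0<i<j<m$ we have
$$\psi_j-\psi_i\ge\sin(\psi_j-\psi_i)\ge\frac1{|z_i||z_j|},$$
so $x_j-x_i\ge w_iw_j$. Also $x_i-x_0\ge W/(\tau\rho)\ge w_0w_i$. Finally,
$$W^2-\frac{2W}{\tau\rho}=\frac{W\sqrt\pi}\tau\ge\frac\pi{\tau^2},$$
which gives $x_m-x_i\ge W/(\tau\rho)\ge w_iw_m$. So (4) applies and yields $\sum_i f(z_i)\le1$. Applied to single points, this also shows $f\le1$. The claim follows.

Integrating $f$, substituting $a=\tau|z|$ and letting $M\to\infty$, we get
$$c_\alpha\ge\frac{2\tau^{2-2\alpha}}{(\sqrt\pi+2/\rho)^2}\int_{\tau\rho}^\infty2\alpha a^{2\alpha-1}(\coth a-1)\,da .$$
Choose $\rho=1/(1-\alpha)$ and $\tau=(1-\alpha)^2$. As $\alpha\to1$, the prefactor tends to $2/\pi$ and $\tau\rho\to0$. By Fatou's lemma,
$$\liminf_{\alpha\to1}c_\alpha\ge\frac2\pi\int_0^\infty\frac{4a}{e^{2a}-1}\,da=\frac2\pi\cdot\frac{\pi^2}6=\frac\pi3 .$$
Lemma 9 gives the reverse inequality. ∎

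### 5.4 Approximation Algorithm

**Theorem 12** (Approximation algorithm). *There is a deterministic algorithm that properly colours any graph in time $O(n+|E|)$ and, for $G\sim\mathcal G(n,\alpha,C)$, w.e.h.p. uses at most $(c_\alpha+o(1))N$ colours. Its approximation ratio is therefore $1+o(1)$ w.e.h.p.*

The algorithm first computes a smallest-last ordering, by repeatedly deleting a vertex of minimum degree. This takes linear time and yields $\kappa=\kappa(G)$ [9]. With each vertex we store the at most $\kappa$ neighbours that are present when it is deleted.

For $\delta\in(0,1]$, let $U=U_\delta$ be the set of vertices that remain when the minimum degree first reaches at least $\delta\kappa$. Then $U$ contains every subgraph of minimum degree at least $\delta\kappa$. A *trial* with parameters $(\delta,\eta)$ colours $G[U]$ as follows.

1. Let $D(u,v)=|(\mathcal N(u)\mathbin\triangle\mathcal N(v))\cap U|$. Scan the vertices $u\in U$. If some existing *leader* $v$ has $D(u,v)\le\eta\kappa$, add $u$ to the class of one such leader. Otherwise make $u$ the leader of a new class. Call the resulting classes $U_1,\dots,U_m$.
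2. Call $T\subseteq[m]$ *stable* if no edge joins $U_i$ to $U_j$ for distinct $i,j\in T$. Solve the linear program
$$\min\sum_{T\text{ stable}}x_T\quad\text{subject to}\quad x\ge0,\qquad\sum_{T\ni i}x_T\ge|U_i|\ \text{ for all }i\in[m].$$
3. Create $\lceil x_T\rceil$ colours of type $T$ for each stable $T$. For each $i$, give the vertices of $U_i$ pairwise distinct colours whose types contain $i$.

The result is a proper colouring of $G[U]$. We extend it greedily in reverse order of deletion. Each remaining vertex sees fewer than $\delta\kappa$ coloured neighbours. So the total number of colours is at most the *cost* of the trial, defined as the maximum of $\lceil\delta\kappa\rceil$ and $\sum_T\lceil x_T\rceil$.

The algorithm runs the trials for all $\delta,\eta\in\{1/i:1\le i\le\log n\}$ and aborts each after $n/\log^2n$ steps. It then extends the cheapest completed trial. If no trial completes, it colours the whole graph greedily.

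*Proof of Theorem 12.* The colouring is proper and the running time is linear by construction. Fix $\varepsilon\in(0,1/2)$. We find constants $\delta,\eta$ whose trial w.e.h.p. completes and has cost at most $((1+\varepsilon)^2c_\alpha+\varepsilon+o(1))N$.

**Step 1: locating $U$.** Choose the following constants in order:

- $\rho\ge2$ with $(2/\rho)^{2\alpha}\le\varepsilon$;
- a unit fraction $\delta$ with $\delta k_\alpha<\min\{1,g_\alpha(\rho)\}$;
- $\rho'\ge\rho$ with $b(\rho')^{-2(1-\alpha)}<\delta$.

By Theorem 3 and (3), we have $\lceil\delta\kappa\rceil\le N$ and $V_\rho\subseteq U$. The outermost vertex of $U$ has inner-degree at least $\delta\kappa\ge(\delta-o(1))N$. So Lemma 2 gives $U\subseteq V_{\rho'}$.

**Step 2: the geometry of the classes.** For $s\in\{\rho,\rho'\}$ let
$$d_s(z,z')=\nu\big((S(z)\mathbin\triangle S(z'))\cap B_s\big).$$
This function is continuous by dominated convergence, and it vanishes when $z=z'$. Apply Lemma 1(d), and apply Lemma 1(c) to the two strips and their intersection within $B_s$. Uniformly over $u,v\in U$ this gives
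$$(d_\rho(z_u,z_v)-o(1))N\le D(u,v)\le(d_{\rho'}(z_u,z_v)+o(1))N.\tag{5}$$

Put $\gamma=\varepsilon/(6\rho')$. If $|z|\ge2/\rho$, then the boundary lines of $S(z)$ cross the interior of $B_\rho$, and these lines determine $z\in\Omega$. Hence $d_\rho(z,z')>0$ for all $z'\ne z$. By compactness there is a unit fraction $\eta$ such that $d_\rho(z,z')>3\eta k_\alpha$ whenever $z,z'\in B_{\rho'}$ have distance at least $\gamma$ and $|z|\ge2/\rho$.

Call a class *central* if all its members satisfy $|z_u|<2/\rho$. Together, the central classes contain at most $(\varepsilon+o(1))N$ vertices. Any two members of one class satisfy $D(u,v)\le2\eta\kappa$. By (5) and the choice of $\eta$, every non-central class therefore has diameter at most $2\gamma$ in $\Omega$.

By uniform continuity, $B_{\rho'}$ can be split into finitely many pieces on each of which $d_{\rho'}\le\eta/2$. By (5), each piece contains at most one leader. Hence $m=O(1)$.

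The stored neighbour lists give the adjacency matrix of $G[U]$ in time $O(|U|^2)=O(N^2)$, and the linear program has constant size. The trial thus takes time $O(N^2)=O(n^{2-2\alpha})=o(n/\log^2n)$, so it is not aborted.

**Step 3: the value of the linear program.** By duality, the optimum equals $\sum_iy_i|U_i|$ for some $y\ge0$ with $\sum_{i\in T}y_i\le1$ for all stable $T$. Singletons are stable, so $y_i\le1$. The central classes therefore contribute at most $(\varepsilon+o(1))N$.

Fix in advance a partition of $B_{\rho'}$ into finitely many Borel cells of diameter at most $\gamma$. For a cell $Q$, let $y_Q$ be the largest $y_i$ among the non-central classes with a member in $Q$, or $0$ if there is no such class. By Lemma 1(b), the non-central classes contribute at most
$$\sum_Qy_Q|V\cap Q|=\Big(\sum_Qy_Q\,\nu(Q)+o(1)\Big)N .$$

Define $f(z)=y_Q$ if $(1+\varepsilon)z\in Q$, and $f(z)=0$ if $(1+\varepsilon)z\notin B_{\rho'}$. We show that $f$ is a weighting. Let $p_1,\dots,p_t$ be a packing with all $f(p_j)>0$. Let $U_{i_j}$ be a class that attains $y_Q$ for the cell $Q$ containing $(1+\varepsilon)p_j$. All members of $U_{i_j}$ lie within distance $3\gamma$ of $(1+\varepsilon)p_j$. On $B_{\rho'}$, the function $\lambda$ is $\rho'$-Lipschitz in each argument. So for $j\ne j'$, $u\in U_{i_j}$ and $v\in U_{i_{j'}}$,
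$$\lambda(z_u,z_v)\ge(1+\varepsilon)^2-6\gamma\rho'\ge1+\varepsilon .$$
In particular $u\ne v$, and $u,v$ are non-adjacent by Lemma 1(a). The indices $i_j$ are thus distinct and form a stable set, which gives $\sum_jf(p_j)=\sum_jy_{i_j}\le1$.

Since $f$ is a weighting,
$$\sum_Qy_Q\,\nu(Q)=(1+\varepsilon)^{2\alpha}\int f\,d\nu\le(1+\varepsilon)^2c_\alpha .$$
Rounding up adds at most $2^m=O(1)$ colours, so the cost is as claimed. As $\varepsilon$ is arbitrary, the bound on the number of colours follows. Lemma 7 then gives the approximation ratio. ∎

This also completes the proof of Theorem 6. Combining it with Theorems 3 and 4 separates the three parameters.

**Corollary 13** (Both gaps). *For every $\alpha\in(1/2,1)$, w.e.h.p. $\chi(G)\ge1.004\,\omega(G)$ and $\kappa(G)\ge1.016\,\chi(G)$.*

*Proof.* We have $c_\alpha>1.004$ and $k_\alpha/c_\alpha\ge1.064\cdot3/\pi>1.016$. ∎

## 6 Conclusion

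Relative to the core, the clique number, chromatic number and degeneracy of an HRG converge to three distinct constants $1<c_\alpha<k_\alpha$. An asymptotically optimal colouring can be found in linear time. We leave the following questions open.

- Does $c_\alpha$ have a closed form? We have characterised it as a supremum, bounded it, and found its limit as $\alpha\to1$.
- Can an exactly optimal colouring be found in polynomial time, as asked in [2]?
- It is shown in [2] that $\omega(G)>\sigma(G)$. What is the order of the difference?

## A Appendix

### A.1 Passing to the Limit

*Proof of Lemma 1.* (a) For vertices with radii $r,s$ and angular distance $\Delta$ we have $\lambda(z_u,z_v)^2=e^{r+s-R}\sin^2(\Delta/2)$. If $0\le r,s\le R/2+2\log\rho$, then (1) gives, uniformly,
$$\frac{\cosh d}{\cosh R}=\lambda(z_u,z_v)^2+O(e^{-R/2}).$$
The claim follows.

(b) The direction of $z_v$ is uniform. The density of the radius, multiplied by $n/N$, equals
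$$(1+o(1))(1-e^{-2\alpha r})\,\alpha e^{\alpha(r-R/2)}.$$
In the same coordinate, $\nu$ has radial density $\alpha e^{\alpha(r-R/2)}$. By dominated convergence, $n/N$ times the law of $z_v$ converges to $\nu$ in total variation on bounded sets. So $\sum_vf(z_v)$ has mean $(\int f\,d\nu+o(1))N$. It is a sum of independent $[0,1]$-valued variables with total variance $O(N)$. By Bernstein's inequality, a deviation of $\varepsilon N$ has probability $e^{-\Omega(N)}$.

(c) Take an origin-symmetric square grid of fixed side length $\ell\le1$. Apply (b) to each of the finitely many pairs of opposite squares that meet $B_\rho$. The boundary of a convex set $A\subseteq B_\rho$ has length at most $2\pi\rho$, so the squares it meets have total area $O(\rho\ell)$. By (2), their measure is $O((\rho\ell)^\alpha)$. Every other square lies inside $A$ or is disjoint from it. Since $\ell$ is arbitrary, the claim follows.

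(d) By (a), apart from $u$ itself, the two sets can differ only in
$$B_\rho\cap\big((1+\varepsilon)S(z_u)\setminus(1-\varepsilon)S(z_u)\big).$$
This region is empty unless $(1-\varepsilon)/|z_u|\le\rho$, and in that case its area is $O(\varepsilon\rho^2)$. It is the difference of two nested symmetric convex sets. By (c) and (2), it contains at most $(O((\varepsilon\rho^2)^\alpha)+o(1))N$ vertices. Since $\varepsilon$ is arbitrary, the claim follows. ∎

*Proof of Lemma 2.* Condition on a vertex $u$ of radius $r$. By (1), a vertex of radius $s$ can be adjacent to $u$ only if $\sin^2(\Delta/2)\le2e^{R-r-s}$. Since $\Delta/\pi\le\sin(\Delta/2)$, this has probability at most $\sqrt2\,e^{(R-r-s)/2}$. As $\alpha>1/2$, the expected inner-degree of $u$ is at most
$$O(n)\int_0^re^{(R-r-s)/2}e^{\alpha(s-R)}\,ds=O\big(Ne^{-(1-\alpha)(r-R/2)}\big)=O\big(N|z_u|^{-2(1-\alpha)}\big),$$
with constants depending only on $\alpha$. A Chernoff bound and a union bound over $u$ finish the proof. ∎

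### A.2 Discs in a Gap

*Proof of Lemma 10.* The function $h$ is continuous on $[0,\infty)$. With $a=1/w$ we have $h'(w)=(a/\sinh a)^2$, so $h$ is strictly increasing and strictly convex. Write $h_i=h(w_i)$ and $a_i=1/w_i$, and let $F$ be the left-hand side of the claimed inequality.

We use induction on $m$. The case $m=1$ is trivial, so let $m\ge2$. Fix $x_0,x_m,w_0,w_m$. The admissible choices of the other variables form a compact set, because $x_0\le x_i\le x_m$ and $0\le w_i\le w_m$ for $0<i<m$. We may therefore assume that the configuration maximises $F$. Call a pair $i<j$ *tight* if $x_j-x_i=w_iw_j$.

**Reductions.** Suppose that $w_i=0$ for some $0<i<m$. Deleting the index $i$ changes $F$ by $(h_{i-1}-1)(h_{i+1}-1)\ge0$, and induction applies. So assume that all $w_i$ are positive.

Suppose that a pair with $2\le j-i<m$ is tight. Then we apply the induction hypothesis first to $i,\dots,j$ and then to $0,\dots,i,j,\dots,m$, which gives the claim. So assume that no such pair is tight.

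Now every consecutive pair is tight. Otherwise, take a non-tight consecutive pair, and let $i$ be a member of it with $0<i<m$. Moving $x_i$ slightly towards the other member makes all constraints involving $i$ strict. We could then increase $w_i$, and with it $F$, contradicting maximality. Hence
$$\sum_{i=0}^{m-1}w_iw_{i+1}=w_0w_m.\tag{6}$$

**Case 1** [$m=2$]. Equation (6) says that $a_1=a_0+a_2$. The addition formula for $\coth$ gives $h_1(h_0+h_2)=h_0h_2+1$, so $F=h_0h_2-1$.

**Case 2** [$m\ge4$]. Replace $w_1$ by $w_1+t/(w_0+w_2)$ and $w_3$ by $w_3-t/(w_2+w_4)$, and move the $x_i$ so that consecutive pairs remain tight. Equation (6) is preserved, so the configuration is admissible for all small $|t|$. Up to a constant, $F$ equals $(h_0+h_2)h(w_1)+(h_2+h_4)h(w_3)$. This is strictly convex in $t$, which contradicts maximality at $t=0$. So this case does not occur.

**Case 3** [$m=3$]. Put
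$$\xi=\frac{a_0+a_2}{a_1},\qquad\xi'=\frac{a_1+a_3}{a_2},\qquad s=a_0+a_3 .$$
Since the pairs $(0,2)$ and $(1,3)$ are not tight, we have $\xi,\xi'>1$. Multiplying (6) by $a_0a_1a_2a_3$ gives $a_2a_3+a_0a_3+a_0a_1=a_1a_2$, which is equivalent to $\xi\xi'=2$. It follows that $a_1=\xi'a_0+a_3$ and $a_2=a_0+\xi a_3$. As $1<\xi,\xi'<2$, the intervals
$$I_1=[a_1,a_0+a_2],\qquad I_2=[a_2,a_1+a_3]$$
both lie in $[s,2s]$. Since $\xi,\xi'>1$, they intersect in an interval $[p,q]$ with $p<q$.

Let $\phi=\mathbf 1_{[s,2s]}-\mathbf 1_{I_1}-\mathbf 1_{I_2}$. Then $\phi=-1$ on $[p,q]$, and $\phi\ge0$ elsewhere. Moreover,
$$\int\phi(a)\,da=s-a_0-a_3=0,\qquad\int\frac{\phi(a)}a\,da=\log2-\log\xi-\log\xi'=0 .$$
Let $L$ be the affine function of $1/a$ that agrees with $\coth a$ at $p$ and $q$. Since $\coth a=h(1/a)$ and $h$ is convex, the difference $\coth a-L(a)$ is non-positive on $[p,q]$ and non-negative elsewhere on $(0,\infty)$. Therefore
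$$\int\phi(a)\coth a\,da=\int\phi(a)\big(\coth a-L(a)\big)\,da\ge0 .$$
Evaluating the left-hand side and exponentiating gives
$$\frac{\sinh(a_0+a_2)}{\sinh a_1}\cdot\frac{\sinh(a_1+a_3)}{\sinh a_2}\le\frac{\sinh2s}{\sinh s}=2\cosh(a_0+a_3).$$
After division by $\sinh a_0\sinh a_3$, this reads $(h_0+h_2)(h_1+h_3)\le2(h_0h_3+1)$. Expanding the product yields
$$F=h_0h_1+h_1h_2+h_2h_3-3\le h_0h_3-1 .$$
∎
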